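# Unicity for skein algebras by twisting and smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the unicity theorem of Frohman, Kania-Bartoszynska and Lê, including their description of the center, for every finite type surface and every root of unity. The center is found from one computation in an annulus and one lemma on smoothing crossings. The same annulus computation shows that the skein algebra is prime. Closed and punctured surfaces are treated together, without Dehn–Thurston coordinates, quantum tori, pseudo-Anosov maps or the structure theory of PI rings.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a closed connected oriented surface with a finite, possibly empty, set of points removed. Let $K=K_\zeta(F)$ be its Kauffman bracket skein algebra over $\mathbb C$. It is spanned by link diagrams and multiplied by stacking. A crossing equals $\zeta$ times its positive smoothing plus $\zeta^{-1}$ times its negative smoothing, and a contractible loop equals $-\zeta^2-\zeta^{-2}$.

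Let $\zeta$ be a root of unity, and put
$$\ell=\operatorname{ord}\zeta^2,\qquad m=\operatorname{ord}\zeta^4,\qquad \epsilon=\zeta^{m^2}.$$
Then $\ell=2m$ if $4\mid\operatorname{ord}\zeta$, and $\ell=m$ otherwise. Write $i(\cdot,\cdot)$ for geometric intersection number. The Chebyshev polynomials are defined by $T_n(x+x^{-1})=x^n+x^{-n}$.

We quote only two facts from skein theory. Both enter into the formulation of the problem.

**(S1)** [PS1, SW] For every nonzero value of the parameter, the isotopy classes of *simple diagrams* form a basis of the skein algebra. A simple diagram is an embedded closed 1-manifold without contractible components.

**(S2)** [BW1; Lê, Theorem 2 and §2] There is an algebra homomorphism $Ch:K_\epsilon(F)\to K$ with $Ch(a)=T_m(a)$ for every simple loop $a$. For simple loops $a,b$,
$$T_m(a)\,b=\zeta^{2m\,i(a,b)}\,b\,T_m(a).$$

Let $\partial_1,\dots,\partial_p$ be the distinct noncontractible peripheral loops. They generate a central polynomial subalgebra $R\subset K$.

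A simple diagram is *even* if it has even intersection number with every simple loop. Put $B=K_\epsilon(F)$ if $\ell=m$. If $\ell=2m$, let $B\subset K_\epsilon(F)$ be the span of the even diagrams. This is a subalgebra, because smoothing preserves intersection numbers modulo 2. By (S2), the subalgebra
$$Z_0=R\cdot Ch(B)$$
is central in $K$.

Representations are finite-dimensional and are taken up to equivalence. The *classical shadow* of an irreducible representation is the character by which $Z_0$ acts. It is a point of $\mathscr Y=\operatorname{Hom}_{\rm alg}(Z_0,\mathbb C)$.

We check in §4 that the points of $\mathscr Y$ are exactly the pairs $(\chi,w)$, where $\chi$ is a character of $B$ and $w\in\mathbb C^p$ satisfies $T_m(w_j)=\chi(\partial_j)$. These are the shadows of Bonahon and Wong. For example, if $\operatorname{ord}\zeta\equiv2\pmod4$, then $B=K_{-1}(F)$ and $\chi$ is an $SL_2(\mathbb C)$-character of $\pi_1F$.

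**Theorem** (Frohman–Kania-Bartoszynska–Lê [FKL]). *For every $F$ and every root of unity $\zeta$:*

1. *The center of $K$ is $Z_0$.*
2. *$K$ is prime and finitely generated as an algebra. As a $Z_0$-module it is generated by a finite number $r$ of elements.*
3. *$\mathscr Y$ is an irreducible affine variety, and the rank of $K$ over $Z_0$ is a square $N^2$. Every point of $\mathscr Y$ is the shadow of at least one and at most $r$ irreducible representations, all of dimension at most $N$. Every point of some Zariski open dense set $U\subset\mathscr Y$ is the shadow of exactly one irreducible representation, and its dimension is $N$.*

### 1.2. Earlier proofs

Generic uniqueness was conjectured by Bonahon and Wong [BW2]. The main difficulties are the center and primeness, especially for closed surfaces.

The proof in [FKL] computes the center of a punctured surface using an ideal triangulation. For closed surfaces it uses Dehn–Thurston coordinates and a product formula valid for "triangular" diagrams. It then uses pseudo-Anosov dynamics on measured foliations to make a given set of diagrams triangular. Primeness is imported from Przytycki and Sikora [PS2], whose proof also uses Dehn–Thurston coordinates. Part 3 is deduced from the theorems of Posner and Artin–Procesi.

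Detcherry and Santharoubane [DS] gave another proof of the conjecture by embedding skein algebras in localized quantum tori. The papers [BKL, FKL2] construct modified Dehn–Thurston coordinates and quantum traces for pairs of pants. These give degenerations to monomial algebras, from which primeness and the center can be obtained. The papers [GJS, KK, FKL2] go beyond the theorem and identify explicit sets $U$. We do not reprove those refinements.

### 1.3. What is new

The statement of the theorem is not new. What is new is the proof of part 1 and the proof of primeness. Both avoid any formula for the leading term of a product of two general diagrams.

* **Center.** Commuting with single curves forces the degree of a central element, measured against any multicurve, to be divisible by $\ell$. Smoothing extends this to degrees measured against families of curves that cross. Subtracting two such degrees gives the result.
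* **Primeness.** Repeated multiplication by a multicurve creates long twists. Their growth shows that, for nonzero $x$ and $y$, we have $x\alpha^ny\neq0$ for some $n$, where $\alpha$ is a leading multicurve of $x$.

The ingredients have precedents. Degrees defined by intersection numbers appear in [Lê, PS2, MS]. The fractional twist is a case of Luo's product [Luo], and annulus computations like (2) below appear in [Lê, PS2]. Lemma 3 is a form of Dylan Thurston's smoothing lemma [Th], also proved in [MS]. We include a direct proof. The finiteness argument in §5.2 follows [AF, PS2], and §6 is an elementary treatment of classical algebra (compare [BG, III.1]). These are included so that the proof is complete.

## 2. Curves and degrees

A *curve* is a simple loop that is neither contractible nor peripheral. A *multicurve* is a possibly empty disjoint union of curves, with parallel copies allowed. Both are taken up to isotopy. We write a multicurve as $a_1^{e_1}\cdots a_s^{e_s}$, with distinct disjoint curves $a_j$ and all $e_j>0$.

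By (S1), the multicurves form an $R$-basis of $K$. Let $\operatorname{supp}x$ be the set of multicurves with nonzero coefficient in $x$.

A *family* $c$ is a finite list of curves, which may repeat and may cross. Put
$$i(\alpha,c)=\sum_{\gamma\in c}i(\alpha,\gamma),\qquad \deg_cx=\max_{\alpha\in\operatorname{supp}x}i(\alpha,c),\qquad \deg_c0=-\infty .$$
Put multicurves $\alpha$ and $\beta$ in minimal position with a curve $\gamma$ and resolve their crossings. This shows that
$$i(\mu,\gamma)\le i(\alpha,\gamma)+i(\beta,\gamma)\qquad\text{for all }\mu\in\operatorname{supp}(\alpha\beta).\tag{1}$$
Hence $\deg_c(xy)\le\deg_cx+\deg_cy$. Multiplication by a nonzero element of $R$ does not change degrees.

Let $D$ be an immersed closed 1-manifold transverse to a multicurve $\alpha$. A *segment* of $D$ is an arc between consecutive intersections with $\alpha$. A segment *returns* if it is homotopic, relative to its ends, to a path in $\alpha$. Equivalently, a lift to the universal cover has both ends on the same component of the preimage of $\alpha$.

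We use three textbook facts.

**(F1)** *Bigon criterion* [FM, §1.2]. An embedded $D$ meets $\alpha$ minimally if and only if no segment returns.

**(F2)** *Dual curves.* For each component $a$ of a multicurve there is a curve $b$ with $i(a,b)\in\{1,2\}$ that misses all components not parallel to $a$. To see this, extend the distinct components to a pants decomposition and choose $b$ in the one-holed torus or four-holed sphere containing $a$. The case of the closed torus is immediate.

**(F3)** *Twist inequality* [FM, Proposition 3.4]. Let $\phi=\prod\tau_{a_j}^{q_j}$ with $q_j\ge0$, where the $\tau_{a_j}$ are Dehn twists of the same handedness about disjoint curves. For all curves $b,\gamma$,
$$i(\phi(b),\gamma)\ge\sum_jq_j\,i(a_j,b)\,i(a_j,\gamma)-i(b,\gamma).$$

**Lemma 1.** *For every finite set $S$ of multicurves there is a family $c$ such that $i(\cdot,c)$ is injective on $S$.*

*Proof.* Any two distinct multicurves $\alpha,\beta$ have different intersection numbers with some curve. If $i(\alpha,\beta)>0$, take a component of $\beta$ that crosses $\alpha$. Otherwise $\alpha\beta$ is a multicurve, and we take a dual curve to a component whose multiplicities in $\alpha$ and $\beta$ differ.

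Choose curves $\gamma_0,\dots,\gamma_n$ distinguishing all pairs in $S$, and an integer $M$ larger than every $i(\alpha,\gamma_j)$ with $\alpha\in S$. Let $c$ contain $M^j$ copies of $\gamma_j$. ∎

## 3. Twisting

Let $a$ be a curve, $\beta$ a multicurve and $k=i(a,\beta)$. We define a multicurve $t_a\beta$.

If $k=0$, put $t_a\beta=a\beta=\beta a$.

If $k>0$, draw $\beta$ so that it crosses an annulus around $a$ in $k$ parallel strands. Resolve the $k$ crossings of $a\beta$.

* Smoothing all crossings positively twists the strands by $1/k$ of a turn. Call the result $t_a\beta$.
* Smoothing all crossings negatively gives the opposite twist $t_a^{-1}\beta$.
* In every other state two adjacent crossings have opposite signs. The strand between them turns back, so fewer than $k$ strands cross the annulus.

For $\beta a$ the signs are exchanged. Twisting only slides the ends of segments along $a$. So by (F1), $t_a^{\pm1}\beta$ are multicurves meeting $a$ minimally in $k$ points. Thus
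$$\begin{aligned}a\beta&=\zeta^{k}\,t_a\beta+\zeta^{-k}\,t_a^{-1}\beta+E,\\ \beta a&=\zeta^{-k}\,t_a\beta+\zeta^{k}\,t_a^{-1}\beta+E',\end{aligned}\qquad\deg_aE,\ \deg_aE'<k.\tag{2}$$
This holds for every nonzero parameter, so (S1) shows that $t_a^{\pm1}\beta$ depend only on the isotopy classes of $a$ and $\beta$. Moreover $t_a^k\beta=\tau_a(\beta)$, where the handedness of the Dehn twist depends only on the orientation of $F$.

Suppose $a$ is a component of a multicurve $\delta$. We may put $\beta$ in minimal position with all of $\delta$ and use disjoint annuli. So the twists about the components of $\delta$ commute, and they preserve the intersection number with each component of $\delta$. By (1), the error terms in (2) satisfy
$$\deg_\delta E,\ \deg_\delta E'<i(\beta,\delta).\tag{3}$$

Next, fix distinct disjoint curves $a_1,\dots,a_s$, a multicurve $\beta$ and a family $c$. There is a constant $C$ such that
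$$i\big(t_{a_1}^{n_1}\cdots t_{a_s}^{n_s}\beta,\;c\big)\ \ge\ \sum_jn_j\,i(a_j,c)-C\qquad\text{for all }n_j\ge0.\tag{4}$$
Indeed, let $k_j=i(a_j,\beta)$. Dividing with remainder, and replacing $\beta$ by one of finitely many twists of itself, we may assume that $k_j\mid n_j$ whenever $k_j>0$. Then $t_{a_j}^{n_j}$ acts as $\tau_{a_j}^{n_j/k_j}$ if $k_j>0$, and adds $n_j$ copies of $a_j$ if $k_j=0$. Summing (F3) over the components of $\beta$ and the members of $c$ gives (4).

In particular, taking $c$ to be a curve that crosses $a$, we see that $t_a^j\beta$ leaves every finite set as $j\to\infty$.

**Lemma 2 (twisting).** *Let $a$ be a component of a multicurve $\delta$. Let $y\in K$ and $\beta\in\operatorname{supp}y$ satisfy $i(\beta,\delta)=\deg_\delta y$, and put $k=i(a,\beta)$. Let $j\ge0$ be maximal with $t_a^j\beta\in\operatorname{supp}y$, and let $\lambda\ne0$ be its coefficient in $y$. Then $t_a^{j+1}\beta$ has coefficient $\zeta^k\lambda$ in $ay$ and $\zeta^{-k}\lambda$ in $ya$.*

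*Proof.* Suppose $\mu=t_a^{j+1}\beta$ occurs in $a\nu$ or $\nu a$, where $\nu\in\operatorname{supp}y$. Since $i(\mu,\delta)=\deg_\delta y$, it does not come from an error term, by (3). Hence either $\nu=t_a^j\beta$, or $k>0$ and $\nu=t_a^{j+2}\beta$. Maximality of $j$ excludes the second case. The coefficients are now given by (2), or by the definition of $t_a$ if $k=0$. ∎

If $y$ is central, Lemma 2 gives $\zeta^{2k}=1$, that is, $\ell\mid i(a,\beta)$. Summing over the components $a$ of $\delta$, we obtain
$$\ell\mid\deg_\delta z\qquad\text{for every central }z\ne0\text{ and every multicurve }\delta.\tag{5}$$

## 4. Smoothing and the center

**Lemma 3 (smoothing).** *Let $S$ be a finite set of multicurves, $\alpha\in S$, and $c$ a family. There is a multicurve $\delta$ with*
$$i(\alpha,\delta)=i(\alpha,c),\qquad i(\beta,\delta)\le i(\beta,c)\quad\text{for all }\beta\in S.$$

*Proof.* Draw all the curves involved in general position and pairwise in minimal position. For example, use slightly displaced closed geodesics of a hyperbolic or flat metric. Let $D$ be the union of the members of $c$ that meet $\alpha$. Then

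$(*)$ every component of $D$ meets $\alpha$, and no segment of $D$ returns.

We show that any crossing $x$ of $D$ can be smoothed so that $(*)$ still holds, after possibly discarding a loop disjoint from $\alpha$.

Fix a lift $\tilde x$ of $x$ to the universal cover. For a path $u$ from $x$ to $\alpha$, lift $u$ starting at $\tilde x$, and let $L(u)$ be the component of the preimage of $\alpha$ on which it ends. A segment $u^{-1}v$ returns exactly when $L(u)=L(v)$.

*Case 1: two different segments $u^{-1}u'$ and $v^{-1}v'$ cross at $x$.* One smoothing pairs $u$ with $v$ and $u'$ with $v'$. The other pairs $u$ with $v'$ and $u'$ with $v$. Suppose both create a returning segment. By symmetry we may assume $L(u)=L(v)$. The second smoothing gives $L(u)=L(v')$ or $L(u')=L(v)$. Then $L(v)=L(v')$ or $L(u)=L(u')$, contrary to $(*)$.

*Case 2: one segment $u^{-1}gv$ crosses itself at $x$, where $g$ is a loop based at $x$.* One smoothing gives the segment $u^{-1}v$ and the loop $g$, which we discard. The other gives the segment $(gu)^{-1}v$. Suppose both segments return, so that $L(u)=L(v)=L(gu)$. Applying the deck transformation of $g$ to $L(u)=L(v)$ gives $L(gu)=L(gv)$. Hence $L(u)=L(gv)$, contrary to $(*)$.

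Remove all crossings in this way. The result is an embedded 1-manifold $\delta$ that satisfies $(*)$ and meets $\alpha$ in $i(\alpha,c)$ points. By (F1) it meets $\alpha$ minimally. In particular none of its components is contractible or peripheral, so it is a multicurve. No step added intersection points with any $\beta\in S$. ∎

Let $z\neq 0$ be central and let $c$ be a family. Apply Lemma 3 to $S=\operatorname{supp}z$, with $\alpha$ maximizing $i(\cdot,c)$. It gives a multicurve $\delta$ with $\deg_\delta z=\deg_cz$. So (5) improves to
$$\ell\mid\deg_cz\qquad\text{for every central }z\ne0\text{ and every family }c.\tag{6}$$

### A basis of $Z_0$

For $\alpha=a_1^{e_1}\cdots a_s^{e_s}$, put $T_\alpha=\prod_jT_{e_j}(a_j)$. This is $\alpha$ plus a combination of multicurves obtained from $\alpha$ by deleting pairs of parallel components. Hence the $T_\alpha$ form an $R$-basis of $K$. Those with $i(\alpha,c)\le d$ span $\{x:\deg_cx\le d\}$, and therefore
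$$\deg_c\sum_\alpha\lambda_\alpha T_\alpha=\max\{i(\alpha,c):\lambda_\alpha\ne0\}.\tag{7}$$

Call $\alpha$ *divisible* if $\ell\mid i(\alpha,\gamma)$ for every curve $\gamma$. Let $X$ be the set of all multicurves if $\ell=m$, and the set of even multicurves if $\ell=2m$.

If $\alpha$ is divisible, dual curves give $\ell\mid2e_j$, that is, $m\mid e_j$. So $\alpha=\beta^m$ for a multicurve $\beta$. By definition, $\beta^m$ is divisible exactly when $\beta\in X$.

The elements $T_\beta$ with $\beta\in X$ form a basis of $B$ over its peripheral subalgebra, and $Ch$ maps that subalgebra into $R$. Also $Ch(T_\beta)=T_{\beta^m}$, because $T_e\circ T_m=T_{em}$. Thus
$$Z_0=\bigoplus_{\alpha\text{ divisible}}R\,T_\alpha.\tag{8}$$

It follows that $Ch$ and $x_j\mapsto\partial_j$ define an isomorphism
$$B[x_1,\dots,x_p]\big/\big(T_m(x_j)-\partial_j\big)\longrightarrow Z_0 .$$
Indeed, the $T_\beta$ with $\beta\in X$ span the left side over $\mathbb C[x_1,\dots,x_p]$, and they map to the $R$-basis (8). This gives the description of $\mathscr Y$ stated in §1.1.

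### Proof of part 1

Suppose $z$ is central and $z\notin Z_0$. By (8), after subtracting an element of $Z_0$ we may assume that
$$z=\sum_{\beta\in S}\lambda_\beta T_\beta,$$
where $S$ is nonempty, every $\lambda_\beta$ is nonzero, and no member of $S$ is divisible.

By Lemma 1, choose $c$ so that $i(\cdot,c)$ has a unique maximizer $\alpha$ in $S$. Let $\gamma$ be any curve, and let $c'$ consist of $\gamma$ together with $n$ copies of $c$. For large $n$, $\alpha$ also maximizes $i(\cdot,c')$ on $S$. By (7) and (6),
$$i(\alpha,\gamma)=\deg_{c'}z-n\deg_cz\equiv0\pmod\ell .$$
So $\alpha$ is divisible, a contradiction. ∎

## 5. Proof of part 2

### 5.1. Primeness

Let $x,y\ne0$. We must show that $xKy\neq0$. By Lemma 1, choose a family $c$ and write
$$x=\lambda\alpha+x',\qquad 0\neq\lambda\in R,\qquad \deg_cx'<d:=i(\alpha,c),$$
where $\alpha=a_1^{e_1}\cdots a_s^{e_s}$ is a multicurve.

Suppose $x\alpha^ny=0$ for all $n\ge0$. Then $\lambda\alpha^{n+1}y=-x'\alpha^ny$, so by induction
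$$\deg_c(\alpha^ny)\le n(d-1)+\deg_cy.\tag{9}$$

Fix $\beta\in\operatorname{supp}y$ maximizing $i(\cdot,\alpha)$. By Lemma 2 with $\delta=\alpha$, the support of $a_jy$ contains $t_{a_j}^q\beta$ for some $q\ge1$. This multicurve again maximizes $i(\cdot,\alpha)$ on that support, since $\deg_\alpha(a_jy)\le\deg_\alpha y$. So the step can be repeated, once for each factor of $\alpha^n$. We find that $\operatorname{supp}(\alpha^ny)$ contains $t_{a_1}^{n_1}\cdots t_{a_s}^{n_s}\beta$ for some $n_j\ge ne_j$. By (4),
$$\deg_c(\alpha^ny)\ge nd-C,$$
with $C$ independent of $n$. This contradicts (9) for large $n$. ∎

*Remark.* This also reproves that $K$ has no zero divisors [PS2]. With $x$ as above, $\alpha^2$ has coefficient $\lambda^2$ in $x^2$, so nonzero elements have nonzero squares. If $xy=0$, then $(ywx)^2=0$ for every $w$. Hence $yKx=0$, and $x=0$ or $y=0$.

### 5.2. Finiteness

Triangulate the closed surface so that the punctures are among the vertices. The *weight* of a diagram that avoids the vertices is its number of intersections with the edges. Let $K^{\le w}$ be the span of the crossingless diagrams of weight at most $w$, with contractible loops allowed. This is an algebra filtration.

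Call a function $f$ from the edges to $\mathbb Z_{\ge0}$ *admissible* if its three values on each triangle have even sum and satisfy the triangle inequalities. Such an $f$ determines a crossingless diagram $D_f$ that meets each edge $e$ in $f(e)$ points and consists of arcs cutting off corners of triangles. Its weight is $|f|=\sum_e f(e)$.

In any crossingless diagram, a loop inside a triangle is a scalar factor. An innermost arc with both ends on one side of a triangle can be pushed across that side, which lowers the weight. So the $D_f$ with $|f|=w$ span $K^{\le w}$ modulo $K^{\le w-1}$.

For admissible $f,g$ there is an integer $k$ with
$$D_fD_g\equiv\zeta^kD_{f+g}\pmod{K^{\le|f|+|g|-1}}.\tag{10}$$
To see this, thicken the edges to strips, and in each triangle draw the arcs of $D_f$ nearer the corners than those of $D_g$. All crossings then lie in the strips, where the strands form braids. The state that replaces every braid by parallel strands gives $D_{f+g}$. In every other state some strand turns back inside a strip, so the weight can be lowered.

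By Gordan's lemma, the monoid of admissible functions has finitely many generators $f_1,\dots,f_s$. Passing to components, we may assume that each $J_j=D_{f_j}$ is a single loop. By (10) and induction on weight, the monomials $J_1^{k_1}\cdots J_s^{k_s}$ span $K$.

Each $T_\ell(J_j)$ lies in $Z_0$. This follows from (8) if $J_j$ is a curve, and otherwise $J_j\in R$. Since $T_\ell$ is monic of degree $\ell$, the $r=\ell^s$ monomials with all $k_j<\ell$ generate $K$ over $Z_0$. ∎

## 6. Proof of part 3

By parts 1 and 2, it remains to apply the following statement to $A=K$. It is Theorem 1 of [FKL]. We prove it using only textbook algebra.

**Proposition.** *Let $A$ be a prime, finitely generated algebra over an algebraically closed field $\Bbbk$. Suppose $A$ is generated by $r$ elements as a module over its center $Z$. Then $Z$ is a finitely generated domain, and the rank of $A$ over $Z$ is a square $N^2$.*

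*Every character of $Z$ is the central character of at least one and at most $r$ irreducible representations, all of dimension at most $N$. On a Zariski open dense set of characters there is exactly one, and its dimension is $N$.*

*Proof.* Since $A$ is prime, nonzero central elements are not zero divisors. So $Z$ is a domain, and $A$ embeds in $A_Q=A\otimes_ZQ$, where $Q$ is the fraction field of $Z$. By the Artin–Tate lemma, $Z$ is finitely generated. Its characters therefore correspond to its maximal ideals $\mathfrak m$ and form an irreducible affine variety. The irreducible representations with central character $\mathfrak m$ are those of $A/\mathfrak mA$.

The algebra $A_Q$ is prime and finite-dimensional over its center $Q$, so it is central simple. By Wedderburn theory it has dimension $N^2$ for some $N$ and embeds in $M_N(\overline Q)$. Moreover, every $Q$-linear endomorphism of $A_Q$ is a sum of maps $x\mapsto axb$.

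*Generic characters.* Choose a $Q$-basis $e_1,\dots,e_{N^2}$ of $A_Q$ inside $A$. Clearing finitely many denominators gives $0\ne h\in Z$ with two properties:

* the $e_j$ form a basis of $A[1/h]$ over $Z[1/h]$;
* each matrix unit of $\operatorname{End}_Q(A_Q)$ in this basis is a sum of maps $x\mapsto axb$ with $a,b\in A[1/h]$.

Let $U=\{\mathfrak m:h\notin\mathfrak m\}$, which is open and dense. For $\mathfrak m\in U$, the algebra $A/\mathfrak mA$ has dimension $N^2$, and each of its linear endomorphisms is a sum of two-sided multiplications. It is therefore simple, hence isomorphic to $M_N(\Bbbk)$. So it has exactly one irreducible representation, of dimension $N$.

*All characters.* Since $A$ is a faithful finitely generated $Z$-module, Nakayama's lemma gives $A/\mathfrak mA\ne0$ for every $\mathfrak m$. This algebra has dimension at most $r$, so it has between 1 and $r$ irreducible representations.

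*The dimension bound.* By Cayley–Hamilton, $1,x,\dots,x^N$ are linearly dependent for every $x\in M_N(\overline Q)$. So for all $x,y_1,\dots,y_N\in A$,
$$\sum_{\sigma\in\operatorname{Sym}\{0,\dots,N\}}\operatorname{sgn}(\sigma)\;x^{\sigma(0)}y_1x^{\sigma(1)}y_2\cdots y_Nx^{\sigma(N)}=0,$$
because the sum is alternating and multilinear in these powers.

An irreducible representation of dimension $d$ maps $A$ onto $M_d(\Bbbk)$, which then satisfies the same identity. Suppose $d>N$. Take $x=\operatorname{diag}(\xi_0,\dots,\xi_{d-1})$ with distinct entries, and let $y_j$ be the matrix unit $E_{j-1,j}$. The sum becomes
$$\prod_{0\le i<j\le N}(\xi_j-\xi_i)\;E_{0,N}\ne0,$$
a contradiction. Hence $d\le N$. ∎

This completes the proof of the theorem.
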